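\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,microtype}
\newtheorem{theorem}{Theorem}[section]\newtheorem{lemma}[theorem]{Lemma}\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eu}{\mathrm{e}}\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}\newcommand{\lp}{\mathsf{lp}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cY}{\mathcal{Y}}\newcommand{\Ex}{\mathbb{E}}

\title{Robust mincut within $\eu/(\eu-1)$\\ and robust shortest path below 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
In a two-stage robust problem we buy some edges of a graph, an adversary then names a scenario from a given list, and we buy the edges that this scenario still needs at an inflated price. The goal is to minimize the worst-case total payment.

We give an $(\frac{\eu}{\eu-1}+\eps)$-approximation, about $1.582$, for the robust mincut problem. It matches the integrality gap of the natural LP. The algorithm also handles directed graphs and scenarios that are sets of terminals, and in each of these two settings its ratio is optimal unless P${}={}$NP. For the robust shortest path problem we give a $2.99$-approximation and show that any ratio below $1+\sqrt2$ is NP-hard to achieve. The previous ratios for the two problems were $2$ and $3.39$ [Polishchuk and Sysikaski. Improved approximations for robust mincut and shortest path. 2010].
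\end{abstract}
{\bf Keywords: } Approximation algorithms, Demand-robust optimization, Hardness of approximation

\section{Introduction}
A \emph{demand-robust} problem comes with a list of \emph{scenarios}, each a requirement that can be met by buying edges of a graph. Edges bought in the \emph{first stage} are paid for at face value. An adversary inspects this purchase and selects one scenario. Whatever is missing for that scenario is bought in the \emph{second stage}, at $\lambda>1$ times the price. We want the first-stage purchase whose total cost against the worst scenario is smallest.

The two most basic examples have a root vertex and one terminal per scenario. In \emph{robust mincut} the purchased edges must separate the selected terminal from the root. In \emph{robust shortest path} they must connect it to the root.

\subsection*{Related work}
The model is due to Dhamdhere, Goyal, Ravi and Singh~\cite{dgrs}. The earlier work closest to this paper falls under four headings.

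\noindent\emph{LP rounding. } The first algorithm for robust mincut~\cite{dgrs} rounds an LP relaxation and loses a logarithmic factor.

\noindent\emph{Thresholding. } Golovin, Goyal and Ravi~\cite{ggr} obtained the ratio $1+\sqrt2$ for mincut by cutting off, in the first stage, all terminals whose cuts exceed a threshold. Polishchuk and Sysikaski~\cite{ps} improved the ratio to 2. Both analyses use the laminarity of minimum cuts, a property of undirected graphs and single terminals. Gupta, Nagarajan and Ravi~\cite{gnr} extended thresholding to the model in which every set of $k$ terminals is a scenario.

\noindent\emph{Farthest terminals. } For shortest path, \cite{ps} connects the first $\lambda$ terminals of a farthest-first traversal~\cite{gonzalez}. The ratio is $\gamma+2$, where $\gamma$ is the ratio for Steiner tree; with $\gamma=1.39$~\cite{bgrs} this is $3.39$. The factors 2 and $3.39$ also appear in the journal paper~\cite{journal}, and we know of no later improvement.

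\noindent\emph{Lower bounds. } Robust mincut is APX-hard~\cite{kkms}. The only lower bound we know for robust shortest path is the $96/95$ that it inherits from Steiner tree~\cite{cc}.

\subsection*{Our contributions}
Section~\ref{sec:cut} gives an $(\frac{\eu}{\eu-1}+\eps)$-approximation for robust mincut. The main step rounds the LP with no increase at all in the second-stage cost, charging the first stage to an optimal dual flow. It does not use laminarity, so it applies to directed graphs, to sets of terminals, and to inflation factors that depend on the scenario. We show that the integrality gap of the LP is exactly $\frac{\eu}{\eu-1}$, already for the problem of~\cite{ps}. We also show that $\frac{\eu}{\eu-1}$ is the exact approximation threshold, unless P${}={}$NP, if either directed edges or sets of terminals are allowed.

Section~\ref{sec:sp} gives a $2.99$-approximation for robust shortest path. This is less than what the bound $\gamma+2$ would give even with exact Steiner trees. With a black-box Steiner tree algorithm we get $1+\frac12(\gamma+\sqrt{\gamma^2+2\gamma+4})<\gamma+2$. We also prove that no ratio below $1+\sqrt2$ is possible unless P${}={}$NP.

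Two gaps remain. Our hardness result for mincut does not cover undirected graphs with one terminal per scenario; there we show only that the LP cannot certify a better ratio. For shortest path we do not determine where in $[1+\sqrt2,\,2.99]$ the threshold lies.

\section{Demand-robust mincut}\label{sec:cut}
We are given a graph $G=(V,E)$ with positive capacities $C(e)$ and a root $r$. Each edge may be directed or undirected. Scenario $i$, from an explicit list, consists of a set $T_i\subseteq V\setminus\{r\}$ and an inflation factor $\lambda_i>0$. For $E_I\subseteq E$, let $C_{E_I}(T_i)$ be the least capacity of an edge set whose removal from $G\setminus E_I$ leaves no path from $r$ to $T_i$. We seek $E_I$ minimizing
\[C(E_I)+\max_i\lambda_i\,C_{E_I}(T_i).\]
In~\cite{ps} the graph is undirected, $|T_i|=1$ and $\lambda_i=\lambda$.

\paragraph{Notation}We write $\mathcal P_i$ for the set of simple paths from $r$ to $T_i$, and $\opt$ for the optimal cost. For a vector $x$ on the edges, $x(P)=\sum_{e\in P}x_e$.

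\subsection{The relaxation}
For a second-stage \emph{budget} $B\ge0$, let $\varphi(B)$ be the value of the natural LP (cf.~\cite{dgrs})
\begin{align*}
\min\ \sum_eC(e)x_e\qquad\text{s.t.}\qquad x(P)+z^i(P)&\ge1&&\forall i,\ P\in\mathcal P_i,\\
\sum_eC(e)z^i_e&\le B/\lambda_i&&\forall i,\qquad x,z\ge0.
\end{align*}
Let $B^*$ minimize $\varphi(B)+B$ and put $\lp=\varphi(B^*)+B^*$. Clearly $\lp\le\opt$. Finding $B^*$ amounts to solving the same LP with $B$ as a variable.

The dual has a flow $f^i\ge0$ on the paths of $\mathcal P_i$ and a multiplier $y_i\ge0$ for each scenario. Let $f^i(e)$ be the amount of $f^i$ on paths that use $e$, in either direction. Let $|f|$ be the total value of all the flows, and let $Y=\sum_iy_i/\lambda_i$. The dual is
\[\max\ |f|-BY\qquad\text{s.t.}\qquad f^i(e)\le y_iC(e)\quad\forall i,e,\qquad\sum_if^i(e)\le C(e)\quad\forall e.\]
Its constraints do not depend on $B$. The usual vertex potentials replace the path constraints by polynomially many, so optimal $x,z,y$ can be found in polynomial time. The flows are needed only in the analysis.

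\subsection{Rounding for a fixed budget}
\begin{lemma}\label{lem:round}
Let $(x,z)$ and $(f,y)$ be optimal for the budget $B$. From $x,z,y$ one can compute in polynomial time a set $E_I$ with $C(E_I)\le|f|$ and $\lambda_iC_{E_I}(T_i)\le B$ for all $i$.
\end{lemma}
\begin{proof}
Let $d_i(v)$ be the distance from $r$ to $v$ under the lengths $x+z^i$, and put
\[Q_i=\{v:d_i(v)>0\},\qquad\sigma(v)=\sum_{i:\,v\in Q_i}y_i.\]
For $\alpha\in[0,1)$ let $Z_\alpha=\{v:\sigma(v)>\alpha\}$. Note that $r\notin Z_\alpha$. Let $E_\alpha$ consist of the edges $e$ that can be traversed from some $u\notin Z_\alpha$ to some $v$, where $v\in Z_\alpha$ or $x_e>0$. There are at most $|V|+1$ different sets $E_\alpha$, and we output the cheapest.

\emph{Second stage. } A path from $r$ that avoids $E_\alpha$ never enters $Z_\alpha$, and therefore uses only edges with $x_e=0$. So $z^i(P)\ge1$ for every $P\in\mathcal P_i$ that avoids $E_\alpha$. By the max-flow min-cut theorem, $C_{E_\alpha}(T_i)\le\sum_eC(e)z^i_e\le B/\lambda_i$.

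\emph{First stage. } By complementary slackness, a path $P$ that carries flow in $f^i$ has length exactly 1 under $x+z^i$. It is thus a shortest path from $r$ to $T_i$, and $d_i(v)$ equals the length of its prefix up to $v$ for each $v\in P$. Hence $P$ enters $Q_i$ exactly once. We call the edge on which it does so its \emph{entry edge}. Let $g(e)$ be the total flow, over all scenarios, on paths whose entry edge is $e$. Then $\sum_eg(e)=|f|$. We use the following observation.
\begin{quote}
$(*)$ If $x_e+z^i_e>0$ and $e$ has an endpoint $u\notin Q_i$, then $e$ is the entry edge of every path of $f^i$ that uses it.
\end{quote}
Indeed, the endpoint that such a path visits second has $d_i>0$, so $u$ is visited first and the other endpoint is in $Q_i$.

Choose $\alpha$ uniformly from $[0,1)$. It suffices to show that
\begin{equation}\label{eq:edge}C(e)\Pr[e\in E_\alpha]\le g(e)\qquad\text{for every }e\in E.\end{equation}
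Write $e=(u,v)$, where an undirected edge is oriented so that $\sigma(u)\le\sigma(v)$. Then $e\in E_\alpha$ if and only if $u\notin Z_\alpha$ and, in addition, $v\in Z_\alpha$ or $x_e>0$.

Suppose $x_e=0$, and let $I=\{i:u\notin Q_i,\ v\in Q_i\}$. Then
\[\Pr[e\in E_\alpha]=\Pr[\sigma(u)\le\alpha<\sigma(v)]\le\sum_{i\in I}y_i.\]
For $i\in I$ we have $z^i_e\ge d_i(v)>0$, so $f^i(e)=y_iC(e)$ by complementary slackness. By $(*)$ all of this flow counts in $g(e)$, and (\ref{eq:edge}) follows.

Suppose $x_e>0$. Then $\Pr[e\in E_\alpha]=\max\{0,1-\sigma(u)\}$, and $\sum_if^i(e)=C(e)$ by complementary slackness. By $(*)$,
\[g(e)\ \ge\sum_{i:\,u\notin Q_i}f^i(e)\ =\ C(e)-\sum_{i:\,u\in Q_i}f^i(e)\ \ge\ C(e)(1-\sigma(u)),\]
and (\ref{eq:edge}) follows again.
\end{proof}

\subsection{Choosing the budget}
For a single budget, $|f|=\varphi(B)+BY$ may be much larger than $\varphi(B)$. But then $\varphi$ falls steeply at $B$, and it cannot do so for long.

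Fix an integer $J\ge1$ and let $\beta=1+1/J$. Our algorithm applies Lemma~\ref{lem:round} to the budgets $B_j=\beta^jB^*$ for $j=1,\dots,J$ and returns the best of the $J$ solutions.

Let $N_j$ and $Y_j$ be the values of $|f|$ and $Y$ for the budget $B_j$. The $j$th solution costs at most $N_j+B_j$. The optimal dual for $B_j$ is also feasible for $B_{j-1}$, where $B_0=B^*$, so
\[\varphi(B_j)=N_j-B_jY_j,\qquad\varphi(B_{j-1})\ge N_j-B_{j-1}Y_j.\]
Divide these relations by $\beta^j$ and $\beta^{j-1}$ respectively, and subtract. The terms with $Y_j$ cancel. With $p_j=\beta^{-(j-1)}-\beta^{-j}=\beta^{-j}/J$ we obtain
\[p_jN_j\le\beta^{-(j-1)}\varphi(B_{j-1})-\beta^{-j}\varphi(B_j).\]
Summing gives $\sum_jp_jN_j\le\varphi(B^*)$. Also $\sum_jp_jB_j=B^*$ and $\sum_jp_j=1-\beta^{-J}$. Hence
\[\min_j\,(N_j+B_j)\le\frac{\lp}{1-(1+1/J)^{-J}}.\]
The factor is 2 for $J=1$, is $9/5$ for $J=2$, and is $\frac{\eu}{\eu-1}+O(1/J)$ in general.
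\begin{theorem}\label{thm:cut}
For every $\eps>0$, a solution to robust mincut of cost at most $(\frac{\eu}{\eu-1}+\eps)\,\lp$ can be found in time polynomial in the input size and $1/\eps$. This holds with directed edges, sets of terminals, and scenario-dependent inflation.
\end{theorem}

\subsection{The factor $\eu/(\eu-1)$ is tight}
Let $\beta=1+1/J$ as before, and let $\lambda=J+1$. Consider an undirected star centered at $r$ in which every leaf is a scenario. It has $\lambda$ edges of capacity 1 and one edge of each capacity $\beta,\beta^2,\dots,\beta^J$. Since $\beta^j=\lambda(\beta^j-\beta^{j-1})$, the edges of capacity greater than $\beta^j$ have total capacity $\lambda(\beta^J-\beta^j)$ for $0\le j\le J$, and all edges together have capacity $\lambda\beta^J$. Consequently
\begin{equation}\label{eq:star}
\lambda\tau+\sum_{e:\,C(e)>\tau}C(e)\ \ge\ \lambda\beta^J\qquad\text{for all }\tau\ge0,
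\end{equation}
and so $\opt\ge\lambda\beta^J$. The LP can take $B=\lambda$ and $x_e=1-1/C(e)$, at cost
\begin{equation}\label{eq:starlp}
\lambda+\sum_e(C(e)-1)=\lambda\beta^J-J.
\end{equation}
The ratio of the two values tends to $\frac{\eu}{\eu-1}$ as $J\to\infty$.
\begin{corollary}
The supremum of $\opt/\lp$ is exactly $\frac{\eu}{\eu-1}$, even for undirected graphs with single terminals and uniform inflation.
\end{corollary}

To turn this example into a hardness result we use the following theorem.\footnote{Here and in Theorem~\ref{thm:dgkr} the hypergraph is unweighted and each hyperedge consists of distinct vertices. This is arranged in the standard way, by replacing each vertex with many copies.}
\begin{theorem}[Guruswami and Lee~\cite{gl}]\label{thm:gl}
For all integers $Q,k\ge2$ and all $\eps>0$, it is NP-hard to distinguish between the following cases for a $Qk$-uniform hypergraph on $n$ vertices.

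\emph{Yes:} the vertices can be colored with $k$ colors so that every hyperedge has at least $Q-1$ vertices of each color.

\emph{No:} every set of at least $\eps n$ vertices contains a hyperedge.
\end{theorem}
Given such a hypergraph, put $q=Qk$. Replace each edge of the star, of capacity $a$ say, by a \emph{bundle} of $n$ edges of capacity $a/q$. These go from $r$ to $n$ new leaves, which we identify with the vertices of the hypergraph. Each hyperedge in each bundle is a scenario. The inflation factor is $\lambda n/q$. Note that there are $2J+1$ bundles and that $1\le a<3$.

In the Yes case, let $s=\lfloor k/a\rfloor$ and buy the edges of the $k-s$ smallest color classes in the bundle. This costs at most $\frac nqa(1-\frac sk)\le\frac nq(a-1+\frac3k)$. Each hyperedge keeps at most $Qk-(k-s)(Q-1)\le sQ+k$ unbought edges, and their capacity is at most $1+3/Q$. By (\ref{eq:starlp}),
\[\opt\le\frac nq\left(\lambda\beta^J-J+\frac{3(2J+1)}k+\frac{3\lambda}Q\right).\]

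In the No case, take any solution and let $\tau$ be its second-stage cost before inflation. In a bundle with $a>\tau$ the solution must buy an edge in every hyperedge, hence at least $(1-\eps)n$ edges. By (\ref{eq:star}) its cost is at least $(1-\eps)\frac nq\lambda\beta^J$. Taking first $J$, and then $Q$, $k$ and $1/\eps$, large brings the gap arbitrarily close to $\frac{\eu}{\eu-1}$.

For the directed version, orient the edges away from $r$. Replace each scenario by a new terminal $t$, with an arc $(v,t)$ of capacity $C(r,v)$ from each leaf $v$ of the scenario. Buying $(r,v)$ is never worse than buying $(v,t)$, so the optimum is unchanged.
\begin{theorem}
It is NP-hard to approximate robust mincut within any constant less than $\frac{\eu}{\eu-1}$, even with uniform inflation, in each of the following settings: undirected stars with sets of terminals, and directed acyclic graphs with single terminals.
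\end{theorem}

\section{Demand-robust shortest path}\label{sec:sp}
Now $G=(V,E)$ is a connected undirected graph with positive lengths $w$ and shortest-path metric $d$. We are given a root $r$, a set $T\subseteq V\setminus\{r\}$ of terminals, and an inflation factor $\lambda$. Let $d_{E_I}$ be the metric obtained by setting the lengths in $E_I$ to zero. We seek $E_I$ minimizing
\[w(E_I)+\lambda\max_{t\in T}d_{E_I}(r,t).\]

\subsection{Algorithm}
We use the farthest-first order, as in~\cite{ps}, but try all of its prefixes.
\begin{enumerate}
\item Let $S_0=\{r\}$. For $j=1,\dots,|T|$, let $t_j$ be a terminal farthest from $S_{j-1}$, and put $f_j=d(t_j,S_{j-1})$ and $S_j=S_{j-1}\cup\{t_j\}$. Let $f_{|T|+1}=0$.
\item For $j=0,\dots,|T|$, compute an approximate Steiner tree $E_j$ on $S_j$.
\item Return the $E_j$ that minimizes $w(E_j)+\lambda f_{j+1}$.
\end{enumerate}
The sequence $f_j$ is non-increasing, and the quantity in step 3 bounds the cost of $E_j$.

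Step 2 benefits from a Steiner tree algorithm that is especially accurate near the leaves. We regard edges as line segments. Let $\cT$ be a tree in $G$ that contains a set $S\ni r$. A \emph{leg} of $\cT$ is a path that starts at a leaf in $S\setminus\{r\}$ and has no branching vertex and no vertex of $S$ in its interior. It may end in the middle of an edge. For $1\le A\le\kappa$, call a Steiner tree algorithm an \emph{$(A,\kappa)$-algorithm} if its output on $S$ has length at most
\[A\,L+\kappa\,(w(\cT)-L)\]
for every such $\cT$ and every family of non-overlapping legs of total length $L$. A $\gamma$-approximation is a $(\gamma,\gamma)$-algorithm.

\subsection{Approximation ratio}
\begin{lemma}\label{lem:sp}
Suppose that step 2 uses an $(A,\kappa)$-algorithm. Let $H>0$ and $\rho=2+3H/2$ satisfy
\begin{equation}\label{eq:cond}A(1+H)\le\rho H\qquad\text{and}\qquad A\le2(\rho-\kappa)H.\end{equation}
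Then the algorithm is a $\rho$-approximation.
\end{lemma}
\begin{proof}
Let $E_I^*$ be optimal, and put $F=w(E_I^*)$ and $D=\max_td_{E_I^*}(r,t)$. If $D=0$, then $E_I^*$ connects all terminals to $r$, and the last candidate costs at most $\kappa F\le\rho F$. Otherwise scale the lengths so that $D=1$. Then $\opt=F+\lambda$.

\emph{A short tree close to all terminals. } Take a shortest-path tree from $r$ under $d_{E_I^*}$, and let $\cT$ be the union of its paths to the terminals, rooted at $r$. From now on $\cT$ carries the original lengths $w$, and $d_\cT$ is the distance along $\cT$. On each root--terminal path, the edges outside $E_I^*$ have total length at most 1.

The \emph{height} of a point of $\cT$ is its largest distance to a terminal at or below it. Let $K^*$ be the subtree formed by $r$ and the points of height at least 1. Decompose $\cT$ into downward paths to leaves by always continuing toward the farthest leaf. A path of length $p$ in this decomposition contributes $\max\{0,p-1\}$ to $K^*$, and at least that much of it belongs to $E_I^*$. So $w(K^*)\le F$. For a terminal $t$, let $a_t$ be the first point of $K^*$ on the way from $t$ to $r$. Then $d_\cT(t,a_t)\le1$.

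\emph{Disjoint balls. } Let $U=\{t_j:f_j>2+H\}$. Give $t=t_j\in U$ the radius
\[R_t=\min\{H,\ f_j-2-H\}.\]
If $t=t_i$ and $u=t_j$ are in $U$ and $i<j$, then
\[d_\cT(a_t,a_u)\ge f_j-2=H+(f_j-2-H)\ge R_t+R_u.\]
Also $d_\cT(a_t,r)\ge f_i-1>R_t$. So the open balls in $\cT$ of radius $R_t$ around the points $a_t$ are pairwise disjoint and avoid $r$.

\emph{Legs and core. } Let $\cT_U$ be the subtree of $\cT$ spanning $U\cup\{r\}$. The points $a_t$ for $t\in U$ are distinct, so the paths from $t$ to $a_t$ are disjoint. Let $b_t$ be the first point on the way from $a_t$ to $r$ that has another terminal of $U$ at or below it, or $b_t=r$ if there is none. Put $\ell_t=\min\{R_t,d_\cT(a_t,b_t)\}$. The path from $t$ to the point at distance $\ell_t$ above $a_t$ is a (possibly empty) leg of $\cT_U$, of length at most $1+\ell_t$. Let $K$, the \emph{core}, be what remains of $\cT_U$ when these legs are removed. Then $K\subseteq K^*$, and
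\begin{equation}\label{eq:F}F\ge w(K)+\sum_{t\in U}\ell_t.\end{equation}
If $\ell_t<R_t$, then $b_t$ lies in the ball of $t$. Two paths in $K^*$ start at $b_t$ without overlapping each other or the leg of $t$: one goes to $r$, and the other to $a_u$ for some other $u\in U$. Both end outside the ball. Their parts inside the ball belong to $K$, because the leg of any other terminal meets $K^*$ only within that terminal's own closed ball. Thus
\begin{equation}\label{eq:K}w(K)\ge2\sum_{t\in U}(R_t-\ell_t).\end{equation}

\emph{A random prefix. } Choose $s$ uniformly from $[0,H]$, and let $S_j$ be the prefix consisting of $r$ and all $t_i$ with $f_i>2+H+s$. Then $f_{j+1}\le2+H+s$, so $\Ex[f_{j+1}]\le\rho$. The subtree of $\cT$ spanning $S_j$ consists of the legs of its terminals and a part of $K$. A terminal $t\in U$ belongs to $S_j$ with probability $R_t/H$. Therefore
\[\Ex[w(E_j)]\le\sum_{t\in U}\frac{AR_t}H(1+\ell_t)+\kappa\,w(K).\]
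For $0\le\ell\le R\le H$ we have
\[\frac{AR}H(1+\ell)\le\rho\,\ell+2(\rho-\kappa)(R-\ell).\]
Indeed, both sides are affine in $\ell$, and the cases $\ell=R$ and $\ell=0$ follow from the two conditions in (\ref{eq:cond}). Summing over $t$ and using (\ref{eq:K}) and (\ref{eq:F}), we get
\[\Ex[w(E_j)]\le\rho\sum_{t\in U}\ell_t+(\rho-\kappa)w(K)+\kappa\,w(K)\le\rho F.\]
So some $j$ has $w(E_j)+\lambda f_{j+1}\le\rho(F+\lambda)$.
\end{proof}
For $A=\kappa=\gamma$, let $H$ be the positive root of $\gamma(1+H)=H(2+3H/2)$. Then $(\rho-\gamma)H=\gamma$, so both conditions in (\ref{eq:cond}) hold. Solving for $\rho$ gives the following.
\begin{theorem}\label{thm:blackbox}
On any class of graphs, a $\gamma$-approximation for Steiner tree yields an approximation for robust shortest path with ratio $1+\frac12\big(\gamma+\sqrt{\gamma^2+2\gamma+4}\big)$.
\end{theorem}
This is less than $2.83$ for $\gamma=1$, and less than $3.18$ for $\gamma=1.39$.

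\subsection{Steiner trees with cheap legs}
The conditions (\ref{eq:cond}) leave room to increase $\kappa$ in exchange for a smaller $A$. The loss-contracting greedy method of Robins and Zelikovsky~\cite{rz} makes this exchange possible (see also~\cite{ckp}). We need its guarantee relative to an arbitrary tree, so we include a proof. The decomposition in the proof is that of Borchers and Du~\cite{bd}.
\begin{lemma}\label{lem:steiner}
For every $\theta\ge1$ and every fixed integer $k\ge1$, there is a polynomial-time $(A,\kappa)$-algorithm with
\[A=1+\eu^{-\theta}+\frac{1+\theta}k,\qquad\kappa=\theta+2\eu^{-\theta}+\frac{1+\theta}k.\]
\end{lemma}
\begin{proof}
Assume $|S|\ge2$. A \emph{piece} is a set $X$ of at most $2^{k+1}$ vertices together with an \emph{anchor} $a\in X\cap S$. Its \emph{price} is the length of a minimum spanning tree of $X$ under $d$. It provides, for every $u\in S$, a \emph{link} between $a$ and $u$ of length $d(u,X)$. For a family $\cY$ of pieces, let $m(\cY)$ be the length of a minimum spanning tree of $S$ that may use these links as well as the edges of the metric $d$. Then $S$ can be connected in $G$ at a cost of at most $m(\cY)$ plus the total price of $\cY$.

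The \emph{gain} of a piece is the decrease in $m$ that adding it causes. A piece of price zero has no gain. Start with $\cY=\emptyset$. While some piece has gain greater than its price, add a piece with the largest ratio of gain to price. Finally, output the resulting tree.

\emph{Comparison with any family. } Let $\cY^*$ be a family of total price $p^*$. Put $m^*=m(\cY^*)$ and $m_0=m(\emptyset)$. We claim that the output has length at most
\begin{equation}\label{eq:greedy}(1-\eu^{-\theta})\,m^*+\eu^{-\theta}m_0+\theta p^*.\end{equation}
If $p^*=0$, then $m^*=m_0$ and this is clear, so let $p^*>0$. We have $m(\cY)=\int_0^\infty(c_\xi-1)\,d\xi$, where $c_\xi$ counts the components formed on $S$ by the edges and links of length at most $\xi$. Hence $m$ is non-increasing and supermodular. So at every moment the gains of the pieces of $\cY^*$ sum to at least $m(\cY)-m^*$.

Let $\mu(p)$ be the value of $m$ when the algorithm has paid a total price $p$. Interpolate linearly within each step, and continue with slope $-1$ after the last step. Outside the breakpoints, the greedy rule and the stopping rule give $-\mu'\ge1$ and $-\mu'\ge(\mu-m^*)/p^*$. The second inequality implies $\mu(\theta p^*)\le m^*+\eu^{-\theta}(m_0-m^*)$. By the first, $\mu(p)+p$ is non-increasing, and its final constant value bounds the length of the output. This proves (\ref{eq:greedy}).

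\emph{A good family. } Let $\cT$ and $L$ be as in the definition of an $(A,\kappa)$-algorithm, and put $M=w(\cT)-L$. Since $A\le\kappa$, we may assume that $\cT$ is minimal and that every leaf other than $r$ has a maximal leg. By adding zero-length edges and suppressing vertices of degree 2, turn $\cT$ into a full binary tree with leaf set $S$. Its root is a copy of $r$ whose right child is the leaf $r$. The leaf edges have total length $L$, and the other edges have total length $M$.

From an internal node $v$, let $\pi_v$ be the path that takes one step to the right and then goes left until it reaches a leaf $\hat v$. These paths are edge-disjoint, and the path of the root has length 0. \emph{Mark} the root and the internal nodes whose depths lie in one residue class modulo $k$. Choose the class so that the paths $\pi_v$ of the marked nodes have total length at most $\delta=(L+M)/k$.

For each marked $v$, form a piece with anchor $\hat v$. It consists of $\hat v$ and the internal nodes reached by descending from $v$ as far as the next marked nodes, inclusive. These pieces have total price $p^*\le M+\delta$. Each leaf is linked to the anchor of a piece that contains its parent, by a link no longer than its leaf edge. For each marked $v$ other than the root, $\hat v$ is linked to the anchor of the piece above $v$, by a link no longer than $\pi_v$. These links connect $S$, so $m^*\le L+\delta$. Finally, $m_0\le2(L+M)$ by doubling $\cT$. Substituting into (\ref{eq:greedy}) gives the bound
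\[(1+\eu^{-\theta})L+(\theta+2\eu^{-\theta})M+(1+\theta)\delta=AL+\kappa M.\qedhere\]
\end{proof}
Take $\theta=1.7$ and $k=1000$. Since $\eu^{-1.7}<0.1827$, we obtain a $(1.186,\,2.07)$-algorithm. Let $H=0.66$, so that $\rho=2.99$. The conditions (\ref{eq:cond}) read $1.96876\le1.9734$ and $1.186\le1.2144$.
\begin{theorem}
Robust shortest path has a polynomial-time $2.99$-approximation algorithm.
\end{theorem}

\subsection{Running time}
The algorithm makes $|T|+1$ Steiner tree computations, and the exponent in Lemma~\ref{lem:steiner} is very large. For a fast version, use Mehlhorn's 2-approximation~\cite{mehlhorn}, which takes $O(|E|+|V|\log|V|)$ time, and stop at the prefix $j_0=\lceil400\lambda\rceil$ if $|T|>j_0$.

The vertices of $S_{j_0}$ are pairwise at distance at least $f_{j_0}$. As observed in~\cite{ps}, any tree $\cT$ spanning them therefore has $w(\cT)\ge j_0f_{j_0}/2$. So candidate $j_0$ costs at most $2.005\,w(\cT)$ over both stages. It can thus stand in for every longer prefix in the proof of Lemma~\ref{lem:sp}, and the ratio of Theorem~\ref{thm:blackbox} holds with $\gamma=2.005$. This improves the factor 4 that \cite{ps} obtains in the same time.
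\begin{corollary}
A $3.74$-approximation for robust shortest path can be computed in time $O(\min(\lambda,|T|)(|E|+|V|\log|V|))$.
\end{corollary}

\subsection{Hardness}
The construction builds on the distance gaps behind the hardness of $k$-center and $k$-supplier~\cite{hs}. We reduce from hypergraph vertex cover.
\begin{theorem}[Dinur, Guruswami, Khot and Regev~\cite{dgkr}]\label{thm:dgkr}
For all $q\ge3$ and $\eps>0$, it is NP-hard to distinguish between the following cases for a $q$-uniform hypergraph on $n$ vertices.

\emph{Yes:} some set of at most $(\frac1{q-1}+\eps)n$ vertices meets every hyperedge.

\emph{No:} every set of at least $\eps n$ vertices contains a hyperedge.
\end{theorem}
Fix a rational $H\in[0.4,0.5]$, positive integers $J$ and $M$, and $\eps\in(0,1/3)$. Choose $q\ge10J^2M/\eps$. Applying Theorem~\ref{thm:dgkr} with a smaller error, we may assume that the cover in the Yes case has size at most $(1+\eps)n/q$. Put
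\[h_j=jH/J\quad(j=1,\dots,J),\qquad\mu=Mn/q,\qquad\lambda=J\mu/(2H).\]
For each $j$ and each hypergraph vertex $v$, create a \emph{cluster}. It has a hub, joined to $r$ by an edge of length 2, and $M$ vertices $(j,v,1),\dots,(j,v,M)$, joined to the hub by \emph{spokes} of length $h_j$. For each $j$, each hyperedge $e$ and each $i\le M$, create a terminal $(j,e,i)$. Join it by a unit edge to $(j,v,i)$ for every $v\in e$.

In the Yes case, buy the root edge and the spokes of all clusters of the vertices in the cover. Every terminal is then within distance 1 of the purchased tree, so
\[\opt\le\lambda+(1+\eps)\frac nq\sum_{j=1}^J(2+Mh_j)\le(1+\eps)\,\lambda\left(1+H^2+\frac{H^2}J+\frac{4H}M\right).\]

In the No case, we claim that every solution $E_I$ costs at least $(1-2\eps)(2+2H)\lambda$. We may assume that it costs at most $3\lambda$. Then $|E_I|\le3\lambda/h_1\le10J^2Mn/q\le\eps n$. Call a hypergraph vertex \emph{touched} if an edge of $E_I$ has an endpoint in one of its clusters. Each edge meets just one cluster, so at most $\eps n$ vertices are touched. Let $\tau=\max_td_{E_I}(r,t)$.

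Let $e$ be a hyperedge of untouched vertices; such a hyperedge exists. A simple path from $(j,e,i)$ to $r$ starts with a unit edge to some $(j,v,i)$ with $v\in e$. It continues in one of three ways:
\begin{itemize}
\item[(a)] along a unit edge to a terminal $(j,e',i)$ with $v\in e'$;
\item[(b)] along a spoke and the root edge;
\item[(c)] along two spokes and a unit edge.
\end{itemize}
None of the edges mentioned is bought. Their total length is 2 in case (a), and at least $2+2h_j$ in cases (b) and (c). In particular, $\tau\ge2$.

Now fix $j$ with $2+2h_j>\tau$, and fix $i$. Suppose that fewer than $(1-2\eps)n/q$ terminals of the form $(j,e',i)$ are incident to $E_I$. Their hyperedges cover fewer than $(1-2\eps)n$ vertices. So we can choose the hyperedge $e$ above to be disjoint from all of them. In case (a) the path must then leave $(j,e',i)$ by a third unbought unit edge. As $3\ge2+2h_j$, we get $\tau\ge2+2h_j$, a contradiction.

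Summing over $i$, we see that $E_I$ contains at least $(1-2\eps)\mu$ unit edges for each $j$ with $2+2h_j>\tau$. There are at least $J-J(\tau-2)/(2H)$ such indices $j$. Since $J\mu=2H\lambda$, the solution costs at least
\[(1-2\eps)\big(\lambda\tau+\lambda(2H+2-\tau)\big)=(1-2\eps)(2+2H)\lambda,\]
as claimed.

As $J,M\to\infty$ and $\eps\to0$, the gap between the two cases tends to $(2+2H)/(1+H^2)$. This in turn tends to $1+\sqrt2$ as $H\to\sqrt2-1$.
\begin{theorem}
It is NP-hard to approximate robust shortest path within any constant less than $1+\sqrt2$.
\end{theorem}

\end{document}
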